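\documentclass[reqno,11pt]{amsart}

\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}

\let\eps=\varepsilon
\let\phi=\varphi
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Unavoidable configurations need not be Ramsey}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A configuration is $t$-Ramsey if it has a monochromatic copy in every $t$-coloured large Steiner triple system, and unavoidable if this holds for $t=1$. We show that there are unavoidable configurations, even of arbitrarily large girth, that are not $2$-Ramsey. For the sail, the smallest case left undecided by Granath, Gy\'arf\'as, Hardee, Watson and Wu, we prove that the $t$-colour Ramsey number, if finite, is at least triply exponential in $t$.
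\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The Ramsey theory of Steiner triple systems was initiated by Granath, Gy\'arf\'as, Hardee, Watson and Wu~\cite{GGHWW}. A \emph{configuration} is a linear $3$-graph, that is, a family of triples (\emph{blocks}) that covers no pair of points twice. If every pair of its $n$ points is covered, it is a Steiner triple system, or an $\mathrm{STS}(n)$. Such a system exists exactly for the \emph{admissible} orders $n\equiv 1,3 \pmod 6$. A configuration $C$ is \emph{$t$-Ramsey} if there is an $n_0$ such that, for $n\geq n_0$, every $t$-colouring of the blocks of every $\mathrm{STS}(n)$ yields a monochromatic copy of $C$. We write $R(C,t)$ for the least such $n_0$, and put $R(C,t)=\infty$ if there is none. The $1$-Ramsey configurations are called \emph{unavoidable}.

It was shown in~\cite{GGHWW} that a configuration is $t$-Ramsey for all $t$ if it is acyclic, or if each of its blocks has a point of degree one. Gy\'arf\'as and S\'ark\"ozy~\cite{GS21} proved the same for all unavoidable configurations with at most five blocks, except possibly those containing the \emph{sail} $S$, whose blocks are $123$, $345$, $561$ and $147$. We know of no earlier example of an unavoidable configuration that fails to be $t$-Ramsey for some $t$. So these results leave open whether Ramsey's theorem carries over to this setting.

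\begin{prob}
\label{prob:main}
Is every unavoidable configuration $t$-Ramsey for all $t$? Is it at least $2$-Ramsey?
\end{prob}

We answer both questions in the negative. Let $D_s$ consist of $s$ disjoint \emph{base blocks} together with, for every two points in different base blocks, a \emph{joining block} made of these two points and a new point of its own. Thus $D_2$ has $11$ blocks and $D_5$ has $95$. The \emph{linear density} of a linear $3$-graph $\HH$ with $n$ points and $e(\HH)$ blocks is $3e(\HH)/\binom n2$.

\begin{thm}
\label{thm:main}
The following statements hold.
\begin{enumerate}[(i)]
\item Let $s\geq 2$ and $\delta>1-1/(9\binom s2)$. Every sufficiently large linear $3$-graph of linear density at least $\delta$ contains $D_s$. In particular, $D_s$ is unavoidable.
\item $D_2$ is not $3$-Ramsey, and $D_5$ is not $2$-Ramsey.
\item For every $g$ there is an unavoidable configuration that has no cycle of length at most $g$ and is not $2$-Ramsey.
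\end{enumerate}
\end{thm}

The status of the sail is described in~\cite{GS21} as the crucial problem for small configurations, and it was studied further by S\'ark\"ozy~\cite{S23}. A $3$-partite system contains no sail (see F\"uredi and Gy\'arf\'as~\cite{FG20} for the extremal problem). Hence repeated tripling gives an $\mathrm{STS}(n)$ with a colouring in $\log_3 n$ colours that has no monochromatic sail. We do not decide whether the sail is $t$-Ramsey for all $t$, but we show that far fewer colours suffice, and that the approximate form of the question has a negative answer.

\begin{thm}
\label{thm:sail}
There are constants $c,t_0>0$ such that for every large admissible $n$ some $\mathrm{STS}(n)$ has a colouring with $O(\log\log\log n)$ colours and no monochromatic sail, in which all but $n^{2-c/\log\log n}$ blocks receive one of the first $t_0$ colours. In particular,
\[
R(S,t)\geq 2^{2^{2^{\Omega(t)}}}.
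\]
\end{thm}

Theorem~\ref{thm:main}(i) is in the spirit of the work of Santos and Tyomkyn~\cite{SaT25} on the Brown--Erd\H{o}s--S\'os conjecture in dense triple systems, whose bound has since been improved by Gishboliner and Solymosi~\cite{GiS26}. Santos and Tyomkyn pass to the graph of covered pairs and use an inequality between its subgraph counts to control the triangles through a bow-tie, a notion taken from~\cite{ShT21}. We use the same graph: a count of walks forces $D_s$, and the sail can be described by the triangles through a bow-tie.

\section{Preliminaries}
\label{sec:pre}

Logarithms are natural unless a base is shown. The \emph{underlying graph} $U=U_\HH$ of a linear $3$-graph $\HH$ consists of all pairs covered by its blocks, so $e(U)=3e(\HH)$. For an edge $xy$ of $U$ we write $x\circ y$ for the third point of the block through $x$ and $y$.

The first lemma takes the place of the Goodman-type inequality in~\cite{SaT25}. It rests on the Blakley--Roy bound~\cite{BR65} for walks of length three, whose standard derivation we recall.

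\begin{lemma}
\label{lemma:walks}
Let $\HH$ be a linear $3$-graph with $n$ points and linear density $\delta>0$, and let $e,f$ be independent uniformly random blocks. The expected number of pairs $(x,y)\in e\times f$ that are not edges of $U$ is at most $9(1-\delta)+9/n$.
\end{lemma}

\begin{proof}
Write $d(x)$ for the degree of $x$ in $U$. Let $W$ be the sum of $d(x)d(y)$ over all ordered pairs $(x,y)$ of adjacent vertices. If $(x,y)$ is a uniformly random such pair, then the convexity of $u\log u$ gives
\[
\E\log d(x)=\frac{1}{2e(U)}\sum_v d(v)\log d(v)\geq \log\frac{2e(U)}{n},
\]
and the same holds for $y$. By Jensen's inequality, $W/(2e(U))=\E\, d(x)d(y)\geq (2e(U)/n)^2$.

A point $x$ lies in $e$ with probability $3d(x)/(2e(U))$. So the expected number of adjacent pairs in $e\times f$ is
\[
\frac{9W}{(2e(U))^2}\geq 9\cdot\frac{2e(U)}{n^2}=9\delta\Big(1-\frac1n\Big).\qedhere
\]
\end{proof}

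A sail in $\HH$ amounts to a block $xyz$ and a further point $v$ that is adjacent in $U$ to all of $x,y,z$. Equivalently, it is a \emph{bow-tie}, meaning a pair of blocks $xyz$ and $vwz$, such that both $vxz$ and $vyz$ are triangles of $U$. Regarding $z$ as a label on the pairs $xy$ and $vw$ leads to the following definition.

A \emph{good colouring} of a graph assigns to each edge a colour and a label, so that
\begin{enumerate}[(a)]
\item distinct edges with the same label are disjoint;
\item there are no four vertices $x,y,v,w$ such that $xy$, $vw$, $vx$, $vy$ are edges of one colour and $xy$, $vw$ have the same label.
\end{enumerate}
A good colouring remains good on any subgraph. Good colourings of edge-disjoint graphs combine to a good colouring of the union, provided they use different colours and different labels. If the graphs are vertex-disjoint, they may share both colours and labels, since the subgraph in (b) is connected.

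We need two good colourings of complete multipartite graphs. The first has a linear number of labels, but requires large parts. Shifting by nearly orthogonal vectors is an idea from the construction of induced matchings by Fischer, Lehman, Newman, Raskhodnikova, Rubinfeld and Samorodnitsky~\cite{FLNRRS}, and it is also close to matching vector codes~\cite{DGY11}.

\begin{lemma}
\label{lemma:first}
Let $d$ be large, let $N=\lfloor e^{d/10000}\rfloor$ and $q=24d$, and let $h\geq 1$ be an integer. The complete $N$-partite graph $G$ with parts of size $q^dh$ has a good colouring with at most $300$ colours and at most $576|V(G)|$ labels.
\end{lemma}

\begin{proof}
Two independent random vectors in $\{-1,1\}^d$ have inner product exceeding $d/48$ in absolute value with probability at most $2e^{-d/4608}$. By the union bound, there are $w_1,\dots,w_N\in\{-1,1\}^d$ with $|\langle w_i,w_k\rangle|\leq d/48$ for all $i\neq k$. Define homomorphisms $\phi_k\colon \Z_q^d\to\mathbb{R}/\Z$ by $\phi_k(x)=\langle w_k,x\rangle/q$, and write $\|\cdot\|$ for the distance to $0$ in $\mathbb{R}/\Z$. For $s\in\{0,\dots,23\}$ we have
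\begin{equation}
\label{eq:shift}
\phi_i(sw_i)=\frac{s}{24},\qquad\text{and}\qquad \|\phi_k(sw_i)\|\leq\frac1{48}\quad\text{if }k\neq i.
\end{equation}

Split $\mathbb{R}/\Z$ into the $24$ arcs $J_a=[a/24,(a+1)/24)$. The colours will be the $300$ sets $\{a,b\}\subseteq\{0,\dots,23\}$, where $a=b$ is allowed. For each colour, the sumset
\[
\Sigma=(J_a\cup J_b)+(J_a\cup J_b)
\]
lies in the union of three arcs of length $2/24$. These leave a gap of length at least $6/24$. So we may fix a point $\tau$, depending only on the colour, at distance at least $3/24$ from $\Sigma$.

Identify the $i$-th part of $G$ with $\{i\}\times\Z_q^d\times\Z_h$, and consider the edge between $(i,x,u)$ and $(j,y,u')$, where $i<j$. Give it the colour $\{a,b\}$ for which $\phi_j(x)\in J_a$ and $\phi_i(y)\in J_b$. With $\tau$ belonging to this colour, choose $s,s'\in\{0,\dots,23\}$ such that
\[
\Big\|\phi_i(x+y)+\frac{s}{24}-\tau\Big\|\leq\frac1{48}
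\qquad\text{and}\qquad
\Big\|\phi_j(x+y)+\frac{s'}{24}-\tau\Big\|\leq\frac1{48}.
\]
Put $z=x+y+sw_i+s'w_j$, and give the edge the label
\[
(z,\;s,\;s',\;i+j \bmod N,\;u+u').
\]
There are at most $24^2Nq^dh$ labels. By~\eqref{eq:shift},
\begin{equation}
\label{eq:near}
\|\phi_i(z)-\tau\|\leq \frac1{24}\qquad\text{and}\qquad\|\phi_j(z)-\tau\|\leq\frac1{24}.
\end{equation}

The label and one endpoint of an edge determine the part of the other endpoint. They therefore determine the vector $sw_i+s'w_j$, and then the other endpoint itself. This proves (a).

For (b), let $v$ be an endpoint of another edge with the same label and colour, and suppose that $v$ is joined to both $(i,x,u)$ and $(j,y,u')$ in this colour. Then $v$ lies in a part $k\notin\{i,j\}$. The colours of these two edges show that $\phi_k(x),\phi_k(y)\in J_a\cup J_b$, so $\phi_k(x+y)\in\Sigma$. However, \eqref{eq:near} for the other edge gives $\|\phi_k(z)-\tau\|\leq 1/24$. Together with~\eqref{eq:shift}, this yields
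\[
\|\phi_k(x+y)-\tau\|\leq \frac1{24}+\frac2{48}<\frac3{24},
\]
contrary to the choice of $\tau$.
\end{proof}

The second colouring allows parts of any size, at the price of more labels. It uses midpoints in a high-dimensional grid, as in the constructions of Behrend~\cite{B46} and of Alon, Moitra and Sudakov~\cite{AMS13}.

\begin{lemma}
\label{lemma:second}
For all integers $d,h\geq1$, the complete $256^d$-partite graph $G$ with parts of size $h$ has a good colouring with at most $22$ colours and at most $16^d|V(G)|$ labels.
\end{lemma}

\begin{proof}
Write $|\cdot|$ for the Euclidean norm. A vector $v\in\Z^d$ with $|v|^2\leq d$ has $\ell_1$-norm at most $d$, so there are at most $2^d\binom{2d}{d}\leq 8^d$ such vectors. Hence we can greedily choose a set $P\subseteq\{1,\dots,2048\}^d$ of $256^d$ points such that $d<|i-j|^2<2^{22}d$ for all distinct $i,j\in P$.

Identify the parts of $G$ with the sets $\{i\}\times\Z_h$ for $i\in P$. Give the edge between $(i,u)$ and $(j,u')$ the colour $\lfloor\log_2(|i-j|^2/d)\rfloor$ and the label $(i+j,u+u')$. This uses at most $22$ colours and at most $4096^dh=16^d|V(G)|$ labels, and (a) is clear.

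A violation of (b) would give $i,j,k,l\in P$ with $i+j=k+l$ such that $|i-j|^2$, $|k-l|^2$, $|k-i|^2$ and $|k-j|^2$ all lie in one interval $[\rho,2\rho)$. But then the parallelogram law gives
\[
2\rho\leq |k-i|^2+|k-j|^2=\frac{|k-l|^2+|i-j|^2}{2}<2\rho.\qedhere
\]
\end{proof}

To complete a partial system we use the following result of Barber, K\"uhn, Lo and Osthus, combined with the fractional decomposition theorem of Dross.

\begin{prop}[\cite{BKLO16,D16}]
\label{prop:decomp}
For every $\eps>0$ and all large $n$ the following holds. If an $n$-vertex graph has minimum degree at least $(9/10+\eps)n$, all its degrees are even, and its number of edges is divisible by $3$, then its edges can be partitioned into triangles.
\end{prop}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:main}

By Lemma~\ref{lemma:walks}, in a dense system $s$ random blocks span a clique of $U$ with positive probability, and this produces $D_s$. To prevent the same from happening within one colour, we sort the points into a few types. We then arrange that every block contains a point whose type spans a clique of a different colour.

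\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Let $\HH$ have $n$ points and linear density at least $\delta$. Choose blocks $e_1,\dots,e_s$ independently and uniformly at random. Call $(x,y)\in e_a\times e_b$ with $a\neq b$ a \emph{cross pair}. By Lemma~\ref{lemma:walks}, all cross pairs are edges of $U$ with probability at least
\[
1-9\binom s2(1-\delta)-O(1/n),
\]
which is bounded away from zero. In this event the $e_a$ are disjoint. They are the base blocks of a copy of $D_s$ unless one of the following happens.

First, the third point $x\circ y$ of a cross pair in $e_a\times e_b$ may lie in some $e_c$. By linearity $c\notin\{a,b\}$. Since $\HH$ has $\Omega(n^2)$ blocks and each point lies in fewer than $n$ of them, the block $e_c$ contains a prescribed point with probability $O(1/n)$. So this case has probability $O(1/n)$.

Second, we may have $x\circ y=x'\circ y'$ for cross pairs $(x,y)\in e_a\times e_b$ and $(x',y')\in e_{a'}\times e_{b'}$ with $\{x,y\}\neq\{x',y'\}$. These two pairs are then disjoint, and $y'=x'\circ(x\circ y)$. If $\{a',b'\}\neq\{a,b\}$, we may assume $b'\notin\{a,b\}$. Once the other blocks are revealed, $e_{b'}$ must contain one of $O(1)$ prescribed points, which has probability $O(1/n)$. Otherwise we may assume $a'=a$ and $b'=b$. Given $e_a$, there are $O(n)$ choices for $(x,x',y)$, and each determines $y'$ and hence $e_b$. The probability is again $O(1/n)$.

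Thus $\HH$ contains $D_s$ when $n$ is large.

\smallskip
(ii) For $D_2$ we use the system of Bose~\cite{Bose39}. Let $m$ be odd and take the point set $\Z_3\times\Z_m$. The blocks are the sets
\[
\{(a,i),\,(a,j),\,(a+1,(i+j)/2)\},\qquad i\neq j,
\]
which receive colour $a$, and the sets $\Z_3\times\{i\}$, which receive colour $0$. Every block of colour $a$ contains a point with first coordinate $a+1$, and any two such points lie in a block of colour $a+1$. Hence there is no monochromatic $D_2$.

For $D_5$, fix $\theta\in\F_8\setminus\F_2$ and put $(\alpha_1,\alpha_2,\alpha_3)=(1,\theta,1+\theta)$. These elements are distinct and non-zero, and their sum is zero. As $X^2+X+1$ has no root in $\F_8$,
\[
\alpha_1^{-1}+\alpha_2^{-1}+\alpha_3^{-1}=\frac{\theta^2+\theta+1}{\theta(1+\theta)}\neq0.
\]
So the three inverses form a basis of $\F_8$ over $\F_2$. Let $f\colon\F_8\to\F_2$ be the linear map sending each of them to $1$.

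Take any $\mathrm{STS}(m)$ on $[m]=\{1,\dots,m\}$, and define a system on $(\F_8\times[m])\cup\{\infty\}$ as follows. For each $i\in[m]$, place an $\mathrm{STS}(9)$ on $(\F_8\times\{i\})\cup\{\infty\}$. For each block $\{i_1<i_2<i_3\}$ of the $\mathrm{STS}(m)$, include all triples
\begin{equation}
\label{eq:latin}
\{(a_1,i_1),(a_2,i_2),(a_3,i_3)\}\qquad\text{with}\qquad \alpha_1a_1+\alpha_2a_2+\alpha_3a_3=1.
\end{equation}
Any two of the $a_r$ determine the third, so this is an $\mathrm{STS}(8m+1)$.

Call $a$ the \emph{type} of the point $(a,i)$. A block with two points of the same type $a$ has the form~\eqref{eq:latin}. Since $\alpha_1+\alpha_2+\alpha_3=0$, its third point has type $a+\alpha_r^{-1}$ for some $r$, and $f(a+\alpha_r^{-1})\neq f(a)$. Give such a block the colour $f(a)$. In every other block pick a point other than $\infty$, say of type $b$, and give the block the colour $f(b)+1$. This $2$-colouring has two properties:
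\begin{enumerate}[(P1)]
\item every block of colour $\gamma\in\F_2$ contains a point of a type $b$ with $f(b)\neq\gamma$;
\item the block through two points of type $b$ has colour $f(b)$.
\end{enumerate}
Only four types satisfy $f(b)\neq\gamma$. By (P1), among five disjoint blocks of colour $\gamma$, two contain points of the same such type. By (P2), these points are joined in the other colour. So there is no monochromatic $D_5$, and $m$ can be arbitrarily large.

\smallskip
(iii) We apply the deletion method of Erd\H{o}s~\cite{E59}. Let $s$ be large. Keep all base blocks of $D_s$, and keep each joining block independently with probability $1000/s$. Call a set of $\lceil s/4\rceil$ points, taken from distinct base blocks, a \emph{selection}. A selection contains at least $s^2/40$ pairs. By Chernoff's bound, the probability that fewer than $12s$ of them lie in retained joining blocks is at most $e^{-3s}$. There are at most $2^{3s}$ selections, so with high probability this happens for none of them.

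Contract each base block to a vertex, and view the retained joining blocks as the edges of a multigraph. Its expected number of cycles of length at most $g$, including pairs of parallel edges, is at most $\sum_{j=2}^g s^j(9000/s)^j=O_g(1)$. So we may fix an outcome with the above property and with fewer than $s$ such cycles. Delete one joining block from each of these cycles, and call the resulting configuration $C$.

A cycle of length at most $g$ in $C$ would contract to a non-empty closed trail of length at most $g$, so there is none. As $C\subseteq D_s$, it is unavoidable by (i). Suppose that $C$ has a copy of colour $\gamma$ in the $2$-colouring from (ii). By (P1), some selection consists of points of a single type $b$ with $f(b)\neq\gamma$. Two of these points lie in a joining block of $C$, contradicting (P2).
\end{proof}

\section{Proof of Theorem~\ref{thm:sail}}
\label{sec:sail}

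We first build a good colouring of a complete graph. One application of Lemma~\ref{lemma:first} leaves only a union of small cliques uncoloured. These cliques can share their labels, and the saving pays for an application of Lemma~\ref{lemma:second}, which squares the saving. We iterate, and finally turn the labels into points.

\begin{lemma}
\label{lemma:complete}
There is a constant $c'>0$ such that, for all large $m$, the graph $K_m$ has a good colouring with $O(\log\log\log m)$ colours and at most $1153m$ labels, in which all but $m^{2-c'/\log\log m}$ edges receive one of the first $300$ colours.
\end{lemma}

\begin{proof}
Put $d=\lfloor \log m/(2\log\log m)\rfloor$, and let $N$ and $q$ be as in Lemma~\ref{lemma:first}. Then $Nq^d\leq m$ and $N\geq m^{c'/\log\log m}$ for an absolute constant $c'>0$. For $h=\lceil m/(Nq^d)\rceil$ we have $m\leq Nq^dh\leq 2m$. Restrict the colouring of Lemma~\ref{lemma:first} to any $m$ vertices. This splits $V(K_m)$ into classes of size at most $2m/N$, and gives a good colouring of all edges between classes with $300$ colours and at most $1152m$ labels. At most $m^2/N$ edges remain.

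Let $M=\lfloor\log_{256}m\rfloor$. We colour the remaining edges in rounds. Before round $r\geq0$, the uncoloured edges are those inside the classes of a partition, and each class has size at most $256^{M-g_r}$ for an integer $1\leq g_r\leq M$. We start with
\[
g_0=M-\lceil\log_{256}(2m/N)\rceil\geq\log_{256}N-3=\Omega(M/\log\log m),
\]
and we stop when $g_r=M$.

In round $r$, put $d_r=\min\{g_r,M-g_r\}$ and $g_{r+1}=g_r+d_r$. Split every class into $256^{d_r}$ possibly empty subclasses of size at most $256^{M-g_{r+1}}$. Colour the edges between subclasses of the same class by Lemma~\ref{lemma:second}. We use colours and labels that have not appeared before, but the same ones for all classes. The colouring stays good, and the round uses at most $22$ colours and at most
\[
16^{d_r}\cdot256^{M-g_r}\leq 16^{-g_r}m
\]
labels. Since the $g_r$ are distinct positive integers, all rounds together use at most $m$ labels. Moreover, $g_{r+1}=2g_r$ in every round except possibly the last. So there are at most $\log_2(M/g_0)+1=O(\log\log\log m)$ rounds.
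\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sail}]
Let $K=1154$, $p=100(2K+1)$ and $m=\lceil n/p\rceil$. Partition $n$ points into sets $X_a$, $a\in\Z_p$, each of size $m$ or $m-1$. Give the complete graph on each $X_a$ the good colouring of Lemma~\ref{lemma:complete}, restricted if necessary. As $1153m\leq K(m-1)$, we may identify its labels with distinct points of $X_{a+1}\cup\dots\cup X_{a+K}$. For every pair $xy$ in $X_a$, with colour $\gamma$ and label $z$, form the block $xyz$ and give it the colour $(a,\gamma)$.

These blocks form a linear $3$-graph $\HH$. Indeed, a pair inside some $X_a$ lies in exactly one of them. Since $p>2K$, a pair $xz$ with $x\in X_a$ and $z\in X_{a+1}\cup\dots\cup X_{a+K}$ can only lie in blocks with two points in $X_a$, and by (a) it lies in at most one of those. No other pair is covered.

Every vertex of $U_\HH$ has degree at most $(2K+1)m\leq n/100+O(1)$. Since $n$ is admissible and $U_\HH$ is an edge-disjoint union of triangles, the complement of $U_\HH$ has even degrees and a number of edges divisible by $3$. By Proposition~\ref{prop:decomp}, $\HH$ extends to an $\mathrm{STS}(n)$. Each added block meets three different sets $X_a$, and we colour it by the set of these three indices.

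An added colour class is $3$-partite, so its underlying graph has no $K_4$ and it contains no sail. Suppose that there is a sail of colour $(a,\gamma)$. It consists of a block $xyz$, with $x,y\in X_a$ and $z\notin X_a$, and of blocks joining a further point $v$ to $x$, $y$ and $z$. The block through $v$ and $z$ has the form $vwz$ with $v,w\in X_a$. Then $xy$ and $vw$ both have label $z$, and the pairs $xy$, $vw$, $vx$, $vy$ all have colour $\gamma$. This contradicts (b).

We have used $\binom p3+p\cdot O(\log\log\log m)=O(\log\log\log n)$ colours. All but $pm^{2-c'/\log\log m}$ blocks receive one of $t_0=\binom p3+300p$ colours, which gives the stated bound with $c=c'/2$. Finally, if $\eta>0$ is small and $t$ is large, then at most $t$ colours are used for the least admissible $n\geq 2^{2^{2^{\eta t}}}$. Hence $R(S,t)>n$.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:main} settles Problem~\ref{prob:main}, and it limits how far the sufficient conditions of~\cite{GGHWW} can be relaxed. Acyclicity cannot be replaced by large girth, even when the blocks that lack a point of degree one are pairwise disjoint. The least number of blocks in an unavoidable configuration that fails to be $t$-Ramsey for some $t$ now lies between $4$ and $11$. By~\cite{GGHWW}, it equals $4$ exactly if the sail is such a configuration.

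Whether it is remains open. Theorem~\ref{thm:sail} does show that no linear density $\delta<1$ forces a monochromatic sail under $t_0$ colours. Also, merging the remaining colours into one gives a $(t_0+1)$-coloured $\mathrm{STS}(n)$ with at most $n^{3-c/\log\log n}$ monochromatic sails, out of $\Theta(n^3)$ sails in all. So a proof that the sail is $t$-Ramsey for every $t$ cannot proceed by showing that a positive proportion of the sails are monochromatic.

\end{document}
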